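\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fW}{\mathfrak W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
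\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The unstable locus of a Fourier-Mukai transform]{The codimension of the unstable locus of a Fourier-Mukai transform on an abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any derived equivalence of abelian surfaces and any pair of general polarizations, we compute the codimension of the locus of semistable sheaves whose transform is not semistable. For $m^2\le\la v^2\ra/2$, we decide when the polarizations can be chosen so that this codimension is at least $m$, and we show that this range is optimal. The case of the Poincar\'e line bundle with $m=1$ is a theorem of Yoshioka.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex abelian surface of Picard number $\rho$, and let $\Lambda=\Z\oplus\NS(X)\oplus\Z$ be its algebraic Mukai lattice. We write $w=(r_w,\xi_w,a_w)$ for $w\in\Lambda$, so that
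$$
\la w,w'\ra=(\xi_w\cdot\xi_{w'})-r_wa_{w'}-r_{w'}a_w .
$$
Throughout, $v=(r,\xi,a)$ is a Mukai vector, not necessarily primitive, with $\la v^2\ra=2\ell>0$. We call $v$ \emph{positive} if $r>0$, or if $r=0$, $\xi$ is ample and $a\ne0$. For positive $v$ and a general polarization $L$, the stack $\M_L(v)$ of Gieseker semistable sheaves is irreducible of dimension $2\ell+1$, and its general member is stable \cite{Y:tw}, \cite{KY}.

Let $\Phi$ be the Fourier-Mukai transform given by the dual of the Poincar\'e line bundle $\cP$. Assume that $r>0$ and that $(\xi\cdot H)>0$ for an ample $H$. Yoshioka \cite[Thm.~1.1]{Y:P} proved that there are polarizations $L,L'$ such that $\Phi(E)^\vee$ (for $a>0$) or $\Phi(E)[1]$ (for $a\le0$) is $L'$-stable for a general $E\in\M_L(v)$, apart from some exceptions on surfaces containing an elliptic curve. The polarization matters, as the examples of Coskun, Nuer and Yoshioka \cite{CNY} show. Other kernels were treated for $\rho=1$ by Yanagida and Yoshioka \cite{YY1}. For any $\rho$, a birational map of moduli spaces is obtained after changing the functor \cite{Y:abel}, \cite{MYY1}. Preservation of stability outside codimension two is known for certain vectors $(r,dH,a)$ with $a<0$ (see \cite{BMOY} and \cite[\S4.3]{Y:P}), and for certain transforms on K3 surfaces of Picard number one \cite{Y:K3}.

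In this paper we allow every equivalence and every pair of general polarizations, and we determine the exact size of the locus where stability is lost.

By a \emph{transform} $\Psi:{\bf D}(X)\to{\bf D}(Y)$ of abelian surfaces we mean a Fourier-Mukai equivalence, in which case we set $s(\Psi)=1$, or its composite with the derived dual, in which case $s(\Psi)=-1$. Assume that $v$ and $v':=\Psi(v)$ are positive. Let
$$
\cZ(L,L')\subset\M_L(v)
$$
be the closed substack of those $E$ such that no even shift of $\Psi(E)$ belongs to $\M_{L'}(v')$. If $\codim\cZ(L,L')>0$, then for a general $E$ both $E$ and its shifted transform are stable.

Let $\fW(v)$ be the set of $w\in\Lambda$ such that
$$
\la w^2\ra\ge0,\quad\la(v-w)^2\ra\ge0,\quad\la w,v-w\ra>0,\quad\la v,w\ra^2>\la v^2\ra\la w^2\ra .
$$
Let $\epsilon^v_L(w)$ be the sign of the first nonzero entry of
\begin{equation}\label{eq:sign}
\begin{cases}
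\bigl(((r\xi_w-r_w\xi)\cdot L),\ ra_w-r_wa\bigr) & (r>0),\\
\bigl(-r_w,\ ((a_w\xi-a\xi_w)\cdot L)\bigr) & (r=0).
\end{cases}
\end{equation}
This sign compares $w$ with $v$ in the Gieseker order. We say that $w\in\fW(v)$ is \emph{reversed for $(L,L')$} if
$$
\epsilon^v_L(w)=-s(\Psi)\,\epsilon^{v'}_{L'}(\Psi(w)).
$$

\begin{thm}\label{thm:A}
For all general $L$ and $L'$,
$$
\codim\cZ(L,L')=\min\{\la w,v-w\ra\mid w\in\fW(v)\text{ is reversed for }(L,L')\}-1 .
$$
If no vector is reversed, then $\cZ(L,L')$ is empty.
\end{thm}

The right-hand side is the same for $\Psi$ and $\Psi^{-1}$. So $\Psi$ is birational, an isomorphism in codimension one, or an isomorphism, exactly when the right-hand side is $\ge1$, $\ge2$, or $\infty$ respectively. Our second result concerns the choice of the polarizations.

\begin{thm}\label{thm:B}
Let $m$ be a positive integer with $m^2\le\ell$. Let $\cU\subset\Amp(X)_\R$ and $\cU'\subset\Amp(Y)_\R$ be nonempty open convex cones. The following are equivalent.
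\begin{enumerate}
\item[(1)] There is a general pair $(L,L')\in\cU\times\cU'$ with $\codim\cZ(L,L')\ge m$.
\item[(2)] No isotropic $u\in\Lambda$ with $1\le\la u,v\ra\le m$ is reversed for all general pairs in $\cU\times\cU'$.
\end{enumerate}
For each $m\ge2$, the equivalence fails for some $\Psi$ and $v$ with $\ell=m^2-1$.
\end{thm}

For $m=1$, which is the question about a general sheaf, there is no restriction on $\ell$.

Condition (2) can be solved explicitly. Let ${\bf E}$ be a vector bundle of rank $n$ on $X\times Y$ such that $\Phi:=\Phi^{{\bf E}^\vee}_{X\to Y}$ is an equivalence. Write $v({\bf E}_{|X\times\{y\}})=ne^\beta$ and $[r,\xi,a]:=e^\beta(r,\xi,a)$. For ${\bf E}=\cP$ we have $n=1$ and $\beta=0$.

\begin{thm}\label{thm:C}
Let $v=[r,\xi,a]$ satisfy $r>0$ and $(\xi\cdot H)>0$ for an ample $H$. If ${\bf E}\neq\cP$, assume that $a\ne0$. Set $\Psi(E):=\Phi(E)^\vee$ if $a>0$, and $\Psi(E):=\Phi(E)[1]$ if $a\le0$. For $1\le m\le\sqrt\ell$, the following are equivalent.
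\begin{enumerate}
\item[(1)] There are general $L,L'$ such that $\Psi(E)$ is an $L'$-semistable sheaf for all $E\in\M_L(v)$ outside a closed substack of codimension $\ge m$.
\item[(2)] There is no expression
\begin{equation}\label{eq:exc}
kv=\ell_1u_1+\ell_2u_2,\qquad k\in\{1,\dots,m\},\quad\{\ell_1,\ell_2\}=\{\ell,1\},
\end{equation}
with isotropic vectors $u_i=[r_i,\xi_i,a_i]\in\Lambda$ such that
\begin{equation}\label{eq:signs}
r_1>0\ge r_2,\quad a_1\ge0\ge a_2,\quad(a_1,a_2)\ne(0,0),\quad\xi_1,\xi_2\text{ nonzero and nef}.
\end{equation}
\end{enumerate}
\end{thm}

The case ${\bf E}=\cP$, $m=1$ gives \cite[Thm.~1.1]{Y:P} with the exact list of exceptions (Remark \ref{rem:m=1}). On a simple surface we obtain the following.

\begin{cor}\label{cor:simple}
In Theorem \ref{thm:C}, assume that $X$ contains no elliptic curve.
\begin{enumerate}
\item[(1)] If ${\bf E}=\cP$ and $a\le0$, then $\codim\cZ(L,L')\ge\lfloor\sqrt\ell\rfloor$ for suitable $L,L'$.
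\item[(2)] Let ${\bf E}=\cP$ and $\ell\ge4$. Then $\Psi$ is an isomorphism in codimension one for suitable $L,L'$ if and only if $v$ is not of the form $(j,(j+1)\Theta,j)$ with $\Theta$ a principal polarization.
\item[(3)] If $n\le3$, then for suitable $L,L'$ the transform $\Psi(E)$ of a general $E\in\M_L(v)$ is an $L'$-stable sheaf. This can fail for $n=4$.
\end{enumerate}
\end{cor}

The vector $(1,2\Theta,1)$ was studied in \cite{MM}, and the vectors $(j,(j+1)H,j)$ also occur as exceptions for K3 surfaces in \cite{Y:K3}. We do not know whether (2) holds for $\ell=2,3$; there, Theorem \ref{thm:A} only decides each given pair $(L,L')$.

The next bound holds for all general polarizations. It sharpens \cite[Cor.~1.3 (2)]{Y:P}, which gives codimension at least one.

\begin{cor}\label{cor:all}
Let ${\bf E}=\cP$, $r>0$, $a<0$, and let $\xi$ be ample. Then $\codim\cZ(L,L')\ge\min\{r,-a\}$ for all general $L,L'$. The bound is attained in some cases.
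\end{cor}

As in \cite{Y:P}, the proofs use Bridgeland stability. We work in the positive cone of $v^\perp$, following \cite{Y:cone} and \cite{BM}. Walls of codimension $0$ and $1$ were classified in \cite{MYY1}, \cite{YY2}, \cite{Y:cone}. Counting Harder-Narasimhan strata is a method of \cite{KY}, \cite{NY}, and the use of decompositions into two parts appears in \cite[\S14]{BM}. We add an exact count for two arbitrary chambers. We also show that all walls of codimension less than $\lfloor\sqrt\ell\rfloor$ are mutually disjoint, which was known in codimension $0$ \cite{Y:cone}.

Section \ref{sect:pre} fixes notation for transforms and polarizations. In section \ref{sect:B} we compare the moduli stacks of two Bridgeland chambers. Section \ref{sect:main} contains the proofs of the results above.

\section{Preliminaries.}\label{sect:pre}

A class in $\NS(X)_\R$ is nef if and only if it lies in the closure of the positive cone. In particular, a nonzero nef rational class is ample or a multiple of an elliptic curve.

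\subsection{Fourier-Mukai transforms}
A transform $\Psi$ induces an isometry of algebraic Mukai lattices, so it maps $\fW(v)$ onto $\fW(v')$. Let $\Phi$ be as in Theorem \ref{thm:C}. There are $\beta'\in\NS(Y)_\Q$ and an isometry $\xi\mapsto\widehat\xi$ from $\NS(X)_\Q$ to $\NS(Y)_\Q$, preserving the ample cones, such that
\begin{equation}\label{eq:FM}
\Phi([r,\xi,a])=e^{\beta'}(na,-\widehat\xi,r/n)
\end{equation}
(see \cite[\S2]{MYY2}). For $[r,\xi,a]\in\Lambda$ we have $na\in\Z$. If ${\bf E}=\cP$, then $\beta'=0$.

\subsection{Walls and general polarizations}
The space $v^\perp_\R$ has signature $(1,\rho)$, and the hyperplanes $w^\perp$ $(w\in\fW(v))$ are locally finite in $\{x\in v^\perp_\R\mid\la x^2\ra>0\}$. Indeed, the projection of $w$ to $v^\perp$ lies in $\frac1{2\ell}\Lambda$ and has square in $[-2\ell,0)$.

Let $v$ be positive. For $r>0$ we set $\delta(w):=r\xi_w-r_w\xi$. For $r=r_w=0$ we set $\delta(w):=a_w\xi-a\xi_w$. An ample divisor $L$ is \emph{general} if $(\delta(w)\cdot L)\ne0$ for every $w\in\fW(v)$ such that $\delta(w)$ is defined and nonzero. Then $\epsilon_L^v(w)=\pm1$ for all $w\in\fW(v)$.

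The hyperplanes $\delta(w)^\perp$ are locally finite in $\Amp(X)_\R$. For $r>0$, this follows because
\begin{equation}\label{eq:yL}
y_L:=(0,rL,(\xi\cdot L))\in v^\perp_\R\quad\text{satisfies}\quad\la y_L^2\ra>0,\quad\la y_L,w\ra=(\delta(w)\cdot L).
\end{equation}
For $r=r_w=0$, the classes $\xi_w$ and $\xi-\xi_w$ are nef, and $(\delta(w)\cdot L)=0$ implies $|a_w|\le|a|$. So only finitely many $w$ occur.

We also use \eqref{eq:sign} for rational vectors, so that $\epsilon^v_L(pw+qv)=\sgn(p)\epsilon^v_L(w)$. If $r>0$, then $L$ is general, $w\in\fW(v)$ and $\beta\in\NS(X)_\Q$, the sign does not change when $v$ and $w$ are both multiplied by $e^\beta$.

\section{Bridgeland stability.}\label{sect:B}

\subsection{Stability conditions on an abelian surface}
We write $\sigma=(Z_\sigma,\cP_\sigma)$ for a stability condition and $\M_\sigma(w)$ for the stack of $\sigma$-semistable objects with Mukai vector $w$ and a fixed phase. Let $P^+\subset\Lambda_{\mathbb C}$ be the set of vectors whose real and imaginary parts span a positive definite plane, oriented as for $e^{\beta+\sqrt{-1}\omega}$ with $\omega$ ample. Let $\Stab(X)$ be the component containing Bridgeland's stability conditions $\sigma_{(\beta,\omega)}$, whose central charge is $\la e^{\beta+\sqrt{-1}\omega},\bullet\ra$. We use the following known results.

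\begin{enumerate}
\item[(S1)] The central charge defines a covering $\Stab(X)\to P^+$ whose deck transformations are the even shifts, and stable objects $E$ satisfy $\la v(E)^2\ra\ge0$ \cite[\S15]{Br}. This is the only component of maximal dimension \cite[Thm.~3.15]{HMS}. Hence a transform identifies $\Stab(Y)$ with $\Stab(X)$. If $s(\Psi)=-1$, the pull-back of $\tau$ has central charge $\overline{Z_\tau\circ\Psi}$ and slicing $\Psi^{-1}\cP_\tau(-\phi)$.
\item[(S2)] Let $w\ne0$ and $\la w^2\ra\ge0$. The stack $\M_\sigma(w)$ can change only along the walls $Z_\sigma(w_1)\in\R Z_\sigma(w)$, $w_1\in\fW(w)$. Let $\sigma$ lie on no wall. If $\la w^2\ra>0$, then $\M_\sigma(w)$ has dimension $\la w^2\ra+1$, and its stable locus is nonempty and smooth of this dimension. If $w=eu$ with $e>0$ and $u$ primitive isotropic, then $\dim\M_\sigma(w)=e$, and the stable objects with Mukai vector $u$ are parameterized by an abelian surface. See \cite[Thm.~1.4]{MYY2}, \cite{KY} and \cite[\S1]{Y:cone}.
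\item[(S3)] Let $v$ be positive, and let $\beta\in\Z L$ satisfy $((\xi-r\beta)\cdot L)>0$. Then $\M_{\sigma_{(\beta,tL)}}(v)=\M_L(v)$ for all $t\gg0$. See \cite[Prop.~14.2]{Br}, \cite[\S6]{T} and \cite{MYY1}.
\end{enumerate}

The next lemma is well known (cf.\ \cite[\S5]{Ba}, \cite[Prop.~2.16]{Li}).

\begin{lem}\label{lem:heart}
Along a path in $\Stab(X)$ on which $\im Z$ is constant, the categories $\cP((0,1])$ and $\cP(1)$ are constant.
\end{lem}

\begin{proof}
Let $\sigma,\tau$ be two points of the path whose slicings have distance less than $\varepsilon=1/8$, and let $E\in\cP_\sigma((0,1])$. Take a triangle $A\to E\to B$ with $A\in\cP_\tau((1,1+\varepsilon))$ and $B\in\cP_\tau(\le1)$. Since $A$ is an extension of $E$ by $B[-1]$, it lies in $\cP_\sigma((1-\varepsilon,1])$. Thus $\im Z(A)\ge0$, which forces $A=0$. In the same way, the part of $E$ of $\tau$-phase $\le0$ lies in $\cP_\sigma((0,\varepsilon))$, and so it vanishes. By symmetry the two hearts agree. Finally, $\cP(1)$ consists of the objects of the heart with $\im Z=0$.
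\end{proof}

\subsection{The positive cone}
The set
$$
\cC:=\{x\in v^\perp_\R\mid-x+\sqrt{-1}v\in P^+\}
$$
is one of the two convex components of $\{\la x^2\ra>0\}$. By (S1) it lifts to a continuous family of stability conditions $\sigma_x$ with central charges $\la-x+\sqrt{-1}v,\bullet\ra$. By Lemma \ref{lem:heart} they have a common heart $\mathcal A$. Let $\M_x(v)$ be the stack of $\sigma_x$-semistable objects of $\mathcal A$ with Mukai vector $v$. An object $E\in\mathcal A$ with $v(E)=v$ belongs to $\M_x(v)$ if and only if $\la x,v(F)\ra\le0$ for all subobjects $F\subset E$. Therefore
\begin{equation}\label{eq:convex}
\M_x(v)\cap\M_{x'}(v)\subset\M_{x''}(v)\quad\text{for all }x''\in[x,x'].
\end{equation}

\begin{lem}\label{lem:x}
For $\sigma\in\Stab(X)$, define $x(\sigma)$ by $\la x(\sigma),w\ra=\im(\overline{Z_\sigma(v)}Z_\sigma(w))$. Then $x(\sigma)\in\cC$, and $\M_\sigma(v)=\M_{x(\sigma)}(v)$ up to an even shift.
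\end{lem}

\begin{proof}
Acting by $\mathbb C$ only rescales $x:=x(\sigma)$, so we may assume that $Z_\sigma(v)=\sqrt{-1}$. Then $Z_\sigma=\la-x+\sqrt{-1}y,\bullet\ra$ with $\la y,v\ra=1$. The space $x^\perp$ has signature $(1,\rho)$, and the projection of $y$ to it lies in the same positive cone as $v$. Hence $-x+\sqrt{-1}((1-t)y+tv)$, $0\le t\le1$, is a path in $P^+$. Its real part is constant. By Lemma \ref{lem:heart}, applied after a rotation, $\cP(1/2)$ is constant along its lift. The lift ends at an even shift of $\sigma_x$.
\end{proof}

From now on, a \emph{wall} is a set $W_w:=w^\perp\cap\cC$ with $w\in\fW(v)$, and a \emph{chamber} is a connected component of the complement of the walls in $\cC$. We set
$$
c(W):=\min\{\la w,v-w\ra\mid w\in\fW(v),\ W_w=W\}.
$$

\subsection{Crossing one wall}\label{subsect:wall}
Fix a wall $W$, and let $K:=W^\perp\cap\Lambda$. It is an even lattice of signature $(1,1)$. We set
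$$
K^+:=\{w\in K\mid\la w^2\ra\ge0,\ \la v,w\ra>0\}.
$$
This set is closed under addition, and non-proportional elements of it have positive pairing. For $w\in K^+$, let $c_K(w)$ be the minimum of $\la w_1,w_2\ra$ over all decompositions $w=w_1+w_2$ into non-proportional elements of $K^+$, or $\infty$ if there is none. Then $c(W)=c_K(v)$.

Take $x_0\in W$ with $x_0^\perp\cap\Lambda=K$, and $\theta\in v^\perp_\R$ transverse to $W$. Let $\sigma_0$ and $\sigma_\pm$ correspond to $x_0$ and $x_0\pm\varepsilon\theta$. Every nonzero object of the abelian category $\cP_0:=\cP_{\sigma_0}(1/2)$ has its Mukai vector in $K^+$. On $K^+$ the $\sigma_\pm$-phases are ordered by $\pm\mu$, where $\mu(w):=\la\theta,w\ra/\la v,w\ra$. The function $\mu$ separates the rays of $K^+$.

Only finitely many $w\in K^+$ satisfy $\la v,w\ra\le2\ell$. We take $\varepsilon>0$ so small that, for each of them, the following holds (see \cite[\S9]{Br}).
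\begin{itemize}
\item The points $\sigma_\pm$ lie on no wall for $w$. (A wall for $w$ through $\sigma_0$ is defined by a vector of $K$.)
\item The stack $\M_\pm(w)$ of $\sigma_\pm$-semistable objects of $\mathcal A$ is contained in $\cP_0$.
\item The $\sigma_\pm$-Harder-Narasimhan filtration of an object of $\cP_0$ with Mukai vector $w$ is its Harder-Narasimhan filtration in $\cP_0$ for the slope $\pm\mu$.
\end{itemize}

Consider the objects of $\cP_0$ whose $\sigma_+$-Harder-Narasimhan factors $E_1,\dots,E_s$ have Mukai vectors $w_1,\dots,w_s$. For $i<j$ we have $\Ext^2(E_j,E_i)=\Hom(E_i,E_j)^\vee=0$. Hence
$$
\dim\Ext^1(E_j,E_i)-\dim\Hom(E_j,E_i)=\la w_i,w_j\ra,
$$
and the stack of such filtrations is an iterated vector bundle stack over $\prod_i\M_+(w_i)$. Since the filtration is unique, these objects form a locus of dimension
\begin{equation}\label{eq:HN}
\sum_i\dim\M_+(w_i)+\sum_{i<j}\la w_i,w_j\ra
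\end{equation}
(cf.\ \cite{KY}, \cite[\S4]{NY}).

\begin{lem}\label{lem:upper}
Let $w\in K^+$ satisfy $\la w^2\ra>0$ and $\la v,w\ra\le2\ell$.
\begin{enumerate}
\item[(1)] The objects of $\cP_0$ with Mukai vector $w$ which are not $\sigma_+$-semistable form a locus of dimension at most $\la w^2\ra+2-c_K(w)$. The same holds for $\sigma_-$.
\item[(2)] If $c_K(w)\ge2$, then there is a $\sigma_0$-stable object with Mukai vector $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(w_1,\dots,w_s)$, $s\ge2$, be a Harder-Narasimhan type. Write $w_i=e_iu_i$, where $e_i=1$ if $\la w_i^2\ra>0$, and $u_i$ is primitive if $\la w_i^2\ra=0$. By (S2), the number \eqref{eq:HN} equals $\la w^2\ra+\sum_ie_i-\sum_{i<j}\la w_i,w_j\ra$. So we must show that
\begin{equation}\label{eq:ineq}
\sum_{i<j}\la w_i,w_j\ra\ge c_K(w)+\sum_ie_i-2 .
\end{equation}
Suppose that all $e_i$ are $1$. Since $\mu(w_1)>\mu(w)$, we have $\la w_1,w-w_1\ra\ge c_K(w)$. The other terms contribute at least $\binom{s-1}2\ge s-2$, and \eqref{eq:ineq} holds.

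Suppose that $e_p\ge2$ for some $p$, and set $S:=\sum_{j\ne p}e_j$. The vector $u_p$ is isotropic. Hence $\sum_{j\ne p}\la u_p,w_j\ra=\la u_p,w-u_p\ra$, and this number is at least $c_K(w)$ and at least $S$. So the left-hand side of \eqref{eq:ineq} is at least
$$
c_K(w)+(e_p-1)S\ge c_K(w)+e_p+S-2 .
$$

(2) By (1) and (S2), some $\sigma_+$-stable $E$ is $\sigma_-$-semistable. A nonzero proper subobject $F\subset E$ in $\cP_0$ would satisfy both $\mu(v(F))<\mu(w)$ and $\mu(v(F))\ge\mu(w)$.
\end{proof}

\begin{prop}\label{prop:wall}
The stacks $\M_-(v)\setminus\M_+(v)$ and $\M_+(v)\setminus\M_-(v)$ have dimension $2\ell+2-c(W)$.
\end{prop}

\begin{proof}
Set $c:=c(W)$. By symmetry and Lemma \ref{lem:upper}, it is enough to find a family of dimension $2\ell+2-c$ in $\M_-(v)\setminus\M_+(v)$. We note that a primitive isotropic $u\in K^+$ is not a sum of two elements of $K^+$. So all members of $\M_+(u)$ are $\sigma_0$-stable.

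(a) Assume that $v=v_1+v_2$ with $v_i\in K^+$, $\mu(v_1)>\mu(v_2)$ and $\la v_1,v_2\ra=c$, and that each $v_i$ is the Mukai vector of a $\sigma_0$-stable object. Consider the non-split extensions
$$
0\to E_1\to E\to E_2\to0
$$
with $E_i$ $\sigma_0$-stable and $v(E_i)=v_i$. The only nonzero proper subobject of $E$ in $\cP_0$ is $E_1$. Thus $E\in\M_-(v)\setminus\M_+(v)$. As in \eqref{eq:HN}, these objects form a family of dimension
$$
(\la v_1^2\ra+1)+(\la v_2^2\ra+1)+c=2\ell+2-c .
$$

(b) Assume that $K$ is not unimodular. Then $c_K(w)\ge2$ for all $w$, because $\la w_1,w_2\ra=1$ makes the Gram determinant of $w_1,w_2$ equal to $-1$. Take a decomposition $v=v_1+v_2$ realizing $c$. If $v_i=eu$ is isotropic with $u$ primitive, then $c=e\la u,v-u\ra$, so $e=1$ by minimality. By Lemma \ref{lem:upper} (2), we can apply (a).

(c) Assume that $K$ is unimodular. It has a basis of isotropic vectors $u_1,u_2\in K^+$ with $\la u_1,u_2\ra=1$. For $p,q\ge1$ we have
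$$
c_K(pu_1+qu_2)=\min\{p,q\}.
$$
Indeed, a decomposition $(p,q)=(p',q')+(p'',q'')$ has pairing $p'q''+p''q'$. This is at least $p$ if $q',q''\ge1$, and at least $q$ otherwise. The values $q$ and $p$ are attained by splitting off $u_1$ and $u_2$.

Write $v=p_1u_1+p_2u_2$, so that $\ell=p_1p_2$ and $c=\min\{p_1,p_2\}$. Suppose that $c\ge2$ and $(p_1,p_2)\ne(2,2)$, say $p_1\ge p_2$. Then $c_K(v-u_1)\ge2$, and (a) applies to $v=u_1+(v-u_1)$, with the summands suitably ordered.

There remain the cases $c=1$ and $p_1=p_2=2$. Number the $u_i$ so that $\mu(u_1)>\mu(u_2)$. Take pairwise non-isomorphic $A_i\in\M_+(u_1)$ and $B_j\in\M_+(u_2)$, and an extension
$$
0\to\bigoplus_{i=1}^{p_1}A_i\to E\to\bigoplus_{j=1}^{p_2}B_j\to0
$$
all of whose components in $\Ext^1(B_j,A_i)\cong\mathbb C$ are nonzero. A subobject of $E$ with nonzero image in $\bigoplus_jB_j$ contains every $A_i$, since otherwise one of the components would split. Hence every nonzero proper subobject has slope greater than $\mu(v)$, and $E\in\M_-(v)\setminus\M_+(v)$. This family has dimension $p_1+p_2+p_1p_2$, which equals $2\ell+2-c$ in both cases.
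\end{proof}

\subsection{Comparison of two chambers}

\begin{prop}\label{prop:two}
Let $x,x'\in\cC$ lie on no wall, and let $c$ be the minimum of $c(W)$ over the walls separating $x$ from $x'$. Then $\M_x(v)\setminus\M_{x'}(v)$ has codimension $c-1$ in $\M_x(v)$. It is empty if there is no such wall.
\end{prop}

\begin{proof}
Move $x$ and $x'$ to very general points of their chambers. Then the segment $[x,x']$ crosses the separating walls $W_1,\dots,W_N$ one at a time, at points $x_0$ as in subsection \ref{subsect:wall}. Let $\N_0=\M_x(v),\N_1,\dots,\N_N=\M_{x'}(v)$ be the stacks of the successive chambers. They are open substacks of dimension $2\ell+1$ in the stack of complexes on $X$. By Proposition \ref{prop:wall},
$$
\N_0\setminus\N_N\subset\bigcup_i(\N_{i-1}\setminus\N_i)
$$
has dimension at most $2\ell+2-c$.

Let $j$ be the least index with $c(W_j)=c$. Then $\mathcal T:=\N_{j-1}\setminus\N_j$ has dimension $2\ell+2-c$, while
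$$
\N_{j-1}\setminus\N_0\subset\bigcup_{i<j}(\N_i\setminus\N_{i-1})
$$
has smaller dimension. Hence $\dim(\mathcal T\cap\N_0)=2\ell+2-c$. By \eqref{eq:convex}, $\mathcal T\cap\N_0$ is disjoint from $\N_N$.
\end{proof}

\section{Preservation of stability.}\label{sect:main}

\subsection{Proof of Theorem \ref{thm:A}.}

\begin{lem}\label{lem:G}
Let $v$ be positive and $L$ general. There is a chamber $\cC_L$ such that, for $x\in\cC_L$, we have $\M_x(v)=\M_L(v)$ up to an even shift, and $\sgn\la x,w\ra=\epsilon^v_L(w)$ for all $w\in\fW(v)$.
\end{lem}

\begin{proof}
Take $\beta$ as in (S3), with $\beta=0$ if $r=0$, and set $x_t:=x(\sigma_{(\beta,tL)})$. Put $d_w:=((\xi_w-r_w\beta)\cdot L)$ and $b_w:=-\la e^\beta,w\ra$. Then $d_v>0$ and
$$
t^{-1}\la x_t,w\ra=\frac{t^2(L^2)}2(rd_w-r_wd_v)+(b_wd_v-b_vd_w).
$$
For each $w\in\fW(v)$, the sign of this expression is $\epsilon^v_L(w)$ for large $t$. This is immediate if $r=0$ or $rd_w\ne r_wd_v$. In the remaining case, generality gives $w=\frac{r_w}rv+(0,0,p)$ with $rp=ra_w-r_wa$, and the expression equals $pd_v$.

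In particular each wall contains at most one $x_t$. By (S3) and Lemma \ref{lem:x}, the stack $\M_{x_t}(v)$ is an even shift of $\M_L(v)$ for all large $t$. Its objects lie in $\mathcal A$, so the shift does not depend on $t$. By Proposition \ref{prop:two}, all the $x_t$ with large $t$ which lie on no wall belong to one chamber.
\end{proof}

We apply Lemma \ref{lem:G} also to $(Y,v',L')$. If $\sigma$ is the pull-back of $\tau\in\Stab(Y)$ by $\Psi$, then $\la x(\sigma),w\ra=s(\Psi)\la x(\tau),\Psi(w)\ra$. So Lemma \ref{lem:x} gives a chamber $\cC'_{L'}\subset\cC$ with two properties. Its moduli stack is $\Psi^{-1}(\M_{L'}(v'))$ up to an even shift, and the sign of $\la x,w\ra$ on it is
$$
\epsilon'_{L'}(w):=s(\Psi)\,\epsilon^{v'}_{L'}(\Psi(w)).
$$
Thus $w$ is reversed for $(L,L')$ if and only if $W_w$ separates $\cC_L$ from $\cC'_{L'}$. Theorem \ref{thm:A} now follows from Proposition \ref{prop:two}.\qed

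\subsection{Proof of Theorem \ref{thm:B}.}
We fix $m$ with $m^2\le\ell$, and we call a wall \emph{small} if $c(W)\le m$. Every isotropic $u$ with $1\le\la u,v\ra\le m$ lies in $\fW(v)$ and defines a small wall.

\begin{lem}\label{lem:small}
Every small wall is defined by an isotropic $u$ with $1\le\la u,v\ra\le m$. Distinct small walls are disjoint.
\end{lem}

\begin{proof}
Let $v=v_1+v_2$ with $v_1\in\fW(v)$ and $k:=\la v_1,v_2\ra\le m$. Then $k^2>\la v_1^2\ra\la v_2^2\ra$. If both squares are at least $2$, then $k>2$ and
$$
k^2>2(\la v_1^2\ra+\la v_2^2\ra)-4=4\ell-4k-4 .
$$
This gives $(k+2)^2>4\ell\ge4k^2$, which is impossible. So one $v_i$ is isotropic, and $\la v_i,v\ra=k$.

Let $u,u'$ be isotropic vectors as in the statement, defining distinct walls which meet at $x$. Set $k:=\la u,v\ra$, $k':=\la u',v\ra$ and $p:=\la u,u'\ra$. The vectors $v,u,u'$ are linearly independent and lie in $x^\perp$, which has signature $(1,\rho)$. Hence $p\ge1$, and their span has signature $(1,2)$. So their Gram determinant $2p(kk'-\ell p)$ is positive. This gives $m^2\ge kk'>\ell$, a contradiction.
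\end{proof}

\begin{lem}\label{lem:adjacent}
Suppose that a small wall $W$ separates $\cC_{L_0}$ from $\cC_{L_1}$ for some general $L_0,L_1\in\cU$. Then there are general $L_2,L_3\in\cU$ such that $W$ is the only small wall separating $\cC_{L_2}$ from $\cC_{L_3}$.
\end{lem}

\begin{proof}
Let $W=W_w$. By \eqref{eq:sign}, the class $\delta(w)$ is defined and nonzero, and the hyperplane $\delta(w)^\perp$ meets $\cU$. No other small wall gives the same hyperplane. For $r>0$ this follows from \eqref{eq:yL} and Lemma \ref{lem:small}. For $r=0$ it follows from $aw-a_wv=(0,-\delta(w),0)$. We take $L_2,L_3$ on the two sides of $\delta(w)^\perp$, near a general point of $\delta(w)^\perp\cap\cU$.
\end{proof}

Theorem \ref{thm:A} shows that (1) implies (2). Assume (2), and choose a general pair $(L,L')\in\cU\times\cU'$ which minimizes the number of small walls separating $\cC_L$ from $\cC'_{L'}$. By Theorem \ref{thm:A}, it suffices to show that this number is zero.

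Suppose that a small wall $W$ separates the two chambers. By (2) and Lemma \ref{lem:small}, $W$ does not separate the chambers of some other general pair. The situation is symmetric in $X$ and $Y$, so we may assume that $W$ separates $\cC_L$ from $\cC_{L_1}$ for some general $L_1\in\cU$. Take $L_2,L_3$ as in Lemma \ref{lem:adjacent}, numbered so that $\cC_L,\cC_{L_2}$ lie on one side of $W$ and $\cC_{L_3},\cC'_{L'}$ on the other.

Let $W'$ be a small wall separating $\cC_{L_3}$ from $\cC'_{L'}$. Then $W'\ne W$, so $W'$ is disjoint from $W$. Being connected, it lies entirely on the second side of $W$. Since the first side is convex, $W'$ does not separate $\cC_L$ from $\cC_{L_2}$. It does not separate $\cC_{L_2}$ from $\cC_{L_3}$ either. Hence it separates $\cC_L$ from $\cC'_{L'}$.

Thus $(L_3,L')$ is separated by fewer small walls than $(L,L')$, a contradiction. This proves the equivalence. The last assertion of Theorem \ref{thm:B} is the following example.\qed

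\begin{ex}
Let $m\ge2$, and let $\eta\in\NS(X)$ satisfy $(\eta^2)=-2$. Such a class exists on a product of elliptic curves. Put $v_0:=(m,\eta,-m)$, so that $\ell=m^2-1$. For $j\in\{1,m+1\}$, set $\Psi_j(E):=\Phi^{\cP^\vee}_{X\to\widehat X}(E(-j\eta))[1]$. Then
$$
\Psi_j(v_0)=(R_j,(1-jm)\widehat\eta,-m),\qquad R_j:=mj^2-2j+m>0 .
$$
We consider $\Psi:=\Psi_{m+1}\circ\Psi_1^{-1}$ and $v:=\Psi_1(v_0)$, with the full ample cones. For $w\in\fW(v_0)$, let $\delta_j(w)$ be the class $\delta$ of $\Psi_j(w)$ with respect to $\Psi_j(v_0)$.

The isotropic vectors $u:=(1,0,0)$ and $u':=(0,0,-1)$ have pairing $m$ with $v_0$, and
$$
\delta_j(u)=j(j-m)\widehat\eta,\qquad\delta_j(u')=(jm-1)\widehat\eta .
$$
The coefficients have opposite signs for $j=1$ and equal signs for $j=m+1$. So for every general pair, one of $\Psi_1(u),\Psi_1(u')$ is reversed. Hence (1) fails.

Suppose that some $\Psi_1(w)$ is reversed for all general pairs. Then one of $\delta_1(w),\delta_{m+1}(w)$ is nef and the negative of the other is nef. Take an ample $H\in\eta^\perp$. Since $(\delta_j(w)\cdot\widehat H)=R_j(\xi_w\cdot H)$ for both $j$, both classes vanish. Thus $w\in\Q v_0+\Q e^{j\eta}$ for both $j$. The vectors $v_0,e^\eta,e^{(m+1)\eta}$ are linearly independent, so $w\in\Q v_0$, which is absurd. Hence (2) holds.
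\end{ex}

\subsection{Proof of Theorem \ref{thm:C}.}
We use the notation of Theorem \ref{thm:C}. By \eqref{eq:FM}, $v'=\Psi(v)$ is positive.

We first check that no shift is needed. The cohomology sheaves of $\Phi(E)$ lie in degrees $0,1,2$, which settles the case $a\le0$. If $a>0$, then $(\xi^2)=2\ell+2ra>0$, so $\xi$ is ample. By semistability, $\Ext^2({\bf E}_{|X\times\{y\}},E)=\Hom(E,{\bf E}_{|X\times\{y\}})^\vee=0$. So $\Phi(E)$ has no cohomology in degree $2$. If an even shift of $\Phi(E)^\vee$ is a sheaf, which must have rank $na>0$, then the shift is therefore zero.

Let $u\in\fW(v)$ be isotropic, and set $k:=\la u,v\ra$. Then $\frac\ell ku$ and $v-\frac\ell ku$ are isotropic. We denote these two rational vectors, in some order, by $v_1$ and $v_2$. Thus
$$
v=v_1+v_2,\qquad\la v_1,v_2\ra=\ell,\qquad v_i=[r_i,\xi_i,a_i].
$$

\begin{prop}\label{prop:signs}
The vector $u$ is reversed for all general pairs $(L,L')$ if and only if \eqref{eq:signs} holds for one of the two orders of $v_1,v_2$.
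\end{prop}

\begin{proof}
Set
$$
A:=r_1\xi_2-r_2\xi_1=r_1\xi-r\xi_1,\qquad B:=a_1\xi_2-a_2\xi_1=a_1\xi-a\xi_1 .
$$
From $(\xi_i^2)=2r_ia_i$ and $(\xi_1\cdot\xi_2)=\ell+r_1a_2+r_2a_1$ we get
\begin{equation}\label{eq:AB}
(A^2)=-2\ell r_1r_2,\qquad(B^2)=-2\ell a_1a_2 .
\end{equation}
By \eqref{eq:sign} and \eqref{eq:FM},
\begin{equation}\label{eq:eps}
\epsilon^v_L(v_1)=-\sgn(A\cdot L)\ \text{ if }A\ne0,\qquad\epsilon'_{L'}(v_1)=\sgn(\widehat B\cdot L')\ \text{ if }B\ne0 .
\end{equation}
If \eqref{eq:signs} holds, then $A$ and $B$ are nonzero and nef, so $u$ is always reversed.

Conversely, assume that $u$ is always reversed. Then neither sign depends on the polarization, and we may choose the order so that $\epsilon^v_L(v_1)=-1$ and $\epsilon'_{L'}(v_1)=1$. By \eqref{eq:eps}, $A$ and $B$ are nef. We show that they are nonzero. Recall that $-\xi$ is not nef, since $(\xi\cdot H)>0$.

If $A=0$, then one $v_i$ equals $[0,0,t]$ with $t=-\ell/r<0$. Its sign $\epsilon^v_L$ is $-1$, so it is $v_1$. Then $B=t\xi$ is not nef, a contradiction.

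If $B=0$ and $a\ne0$, then one $v_i$ equals $[t,0,0]$, and its sign $\epsilon'_{L'}$ is $-\sgn t$. Whether $i=1$ or $i=2$, we get $A=-|t|\xi$, which is not nef.

If $B=0$ and $a=0$, then ${\bf E}=\cP$ and $a_1=0$. In this case \eqref{eq:sign} gives $\epsilon'_{L'}(v_1)=-\sgn(\widehat A\cdot L')=-1$, again a contradiction.

Put $d_i:=(\xi_i\cdot H)$. Squaring $d_2v_1-d_1v_2$, we obtain the identity (cf.\ \cite[\S5]{Y:P})
$$
d_1d_2\ell=-\tfrac12((d_2\xi_1-d_1\xi_2)^2)+(A\cdot H)(B\cdot H).
$$
The right-hand side is positive by the Hodge index theorem. Since $d_1+d_2>0$, both $d_i$ are positive. By \eqref{eq:AB} we have $r_1r_2\le0$ and $a_1a_2\le0$. Now the inequalities
$$
r_1d_2-r_2d_1>0,\qquad a_1d_2-a_2d_1>0,\qquad r_1+r_2>0
$$
give the conditions on $r_i$ and $a_i$ in \eqref{eq:signs}. Finally $(\xi_i^2)=2r_ia_i\ge0$ and $d_i>0$, so $\xi_i$ is nonzero and nef.
\end{proof}

An isotropic $u\in\Lambda$ with $\la u,v\ra=k$ gives the expression $kv=\ell u+(kv-\ell u)$, in which $kv-\ell u$ is isotropic. Conversely, \eqref{eq:exc} implies $\la u_1,u_2\ra=k^2$, and the $u_i$ with coefficient $\ell$ satisfies $\la u_i,v\ra=k$. Condition \eqref{eq:signs} is unaffected by positive scaling of the two vectors. So Theorem \ref{thm:C} follows from Theorem \ref{thm:B} and Proposition \ref{prop:signs}.\qed

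\subsection{The exceptional vectors.}
For an expression \eqref{eq:exc} satisfying \eqref{eq:signs}, we have
\begin{equation}\label{eq:k}
k^2=(\xi_1\cdot\xi_2)+r_1|a_2|+|r_2|a_1,\qquad(\xi_1\cdot\xi_2)\ge2\sqrt{r_1a_1r_2a_2},
\end{equation}
where the inequality is the Hodge index theorem.

\begin{rem}\label{rem:m=1}
Let ${\bf E}=\cP$ and $m=1$. If $(\xi_1\cdot\xi_2)=1$, then \eqref{eq:k} gives $a_2=0$, hence $a_1>0$ and $r_2=0$. Thus $u_2=(0,C,0)$ for an elliptic curve $C$. If $(\xi_1\cdot\xi_2)=0$, then both $\xi_i$ are multiples of an elliptic curve $C$, and $u_1=(1,k_1C,0)$, $u_2=(0,k_2C,-1)$ with $k_1,k_2>0$. So the exceptions are exactly the following, where $C$ is an elliptic curve.
\begin{enumerate}
\item[(i)] $a>0$, and either $(\xi\cdot C)=1$, or $(\xi\cdot C)=\ell$ and $v\equiv(0,C,0)\bmod\ell\Lambda$.
\item[(ii)] $v=(\ell,qC,-1)$ or $v=(1,qC,-\ell)$ with $q\ge\ell+1$.
\end{enumerate}
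These are the families discussed in \cite[\S4.2]{Y:P}. In case (i), $X$ is a product of elliptic curves and $\xi$ is primitive.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Suppose that we have an expression \eqref{eq:exc} satisfying \eqref{eq:signs}. Since $X$ is simple, both $\xi_i$ are ample, so $r_ia_i>0$. Hence $r_1,|r_2|\ge1$ and $a_1,|a_2|\ge1/n$, and \eqref{eq:k} gives $k^2\ge4/n$.

For $n\le3$ this excludes $k=1$, which proves the first part of (3). For the second part, let $\Theta$ be a principal polarization. Let ${\bf E}$ be the universal family of stable bundles with Mukai vector $4e^{\Theta/2}=(4,2\Theta,1)$. Then
$$
u_1:=e^\Theta=[1,\tfrac12\Theta,\tfrac14],\qquad u_2:=(-1,0,0)=[-1,\tfrac12\Theta,-\tfrac14]
$$
satisfy \eqref{eq:signs} and $\la u_1,u_2\ra=1$. So $v=\ell u_1+u_2$ is an exception for every $\ell\ge2$ (cf.\ \cite{YY1}).

Now let ${\bf E}=\cP$. By \eqref{eq:k}, $r_1$ and $|a_2|$ are less than $k^2\le\ell$. If $(\ell_1,\ell_2)=(1,\ell)$, then $kr=r_1-\ell|r_2|<0$, which is false. Hence $(\ell_1,\ell_2)=(\ell,1)$ and $ka=\ell a_1-|a_2|>0$. This proves (1).

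If $m=2$, then $k=2$ and all the above estimates are equalities. So $u_1=(1,\Theta,1)$ and $u_2=(-1,\Theta,-1)$ for a principal polarization $\Theta$. The equation $2v=\ell u_1+u_2$ says that $\ell=2j+1$ and $v=(j,(j+1)\Theta,j)$. Conversely, every such $v$ has this expression. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Set $m:=\min\{r,-a\}$. Then $\ell=(\xi^2)/2-ra>m\max\{r,-a\}\ge m^2$. Suppose that $\codim\cZ(L,L')<m$. By Theorem \ref{thm:A} and Lemma \ref{lem:small}, some isotropic $u$ with $k:=\la u,v\ra\le m$ is reversed for $(L,L')$. Write $v=v_1+v_2$ as in Proposition \ref{prop:signs}.

One $v_i$ lies in $\frac\ell k\Lambda$, and $\ell/k>\max\{r,-a\}$. Hence $r_1r_2\le0$ and $a_1a_2\le0$. By \eqref{eq:AB}, $(A^2)\ge0$ and $(B^2)\ge0$, so the signs of $u$ do not depend on the polarizations. Therefore $u$ is always reversed, and we may assume \eqref{eq:signs}.

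Then $r_1\ge r$ and $|a_2|\ge-a$, and one of these two numbers is at least $\ell/k$. Since $\xi=\xi_1+\xi_2$ is ample and the $\xi_i$ are nonzero and nef, $(\xi_1\cdot\xi_2)>0$. So
$$
\ell=(\xi_1\cdot\xi_2)+r_1|a_2|+|r_2|a_1>\frac\ell km\ge\ell,
$$
a contradiction.

For the last assertion, let $r\le-a$, and let $C$ be an elliptic curve with $(\xi\cdot C)=1$. The vector $u:=(0,C,-1)$ lies in $\fW(v)$, and $\la u,v-u\ra=r+1$. We have $\epsilon^v_L(u)=1$ for all $L$. We also have $\epsilon'_{L'}(u)=\sgn((-a\widehat C-\widehat\xi)\cdot L')$, which is $-1$ if $L'$ is close to the ray of $\widehat C$. For such $L'$, Theorem \ref{thm:A} and the bound just proved give $\codim\cZ(L,L')=r$.
\end{proof}

\end{document}
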